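\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{step}{Step}

\numberwithin{equation}{theorem}

\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newcommand{\cNE}{{\overline{\NE}}}
\newcommand{\tX}{\widetilde X}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
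\newcommand{\sU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}

\setenumerate{label=(\arabic*),font=\normalfont}

\title[The structure theorem for simple $K$-equivalence]{A short proof of the structure theorem for simple $K$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanemitsu proved that the exceptional divisor of a simple $K$-equivalent map is a smooth family of special Fano manifolds, called roofs.
We give a short proof of this theorem.
One Riemann--Roch computation shows that the classes of the equivalence relation generated by the two rulings of the divisor all have the same Hilbert polynomial.
The base of the family is then a closed subset of a Hilbert scheme.
\end{abstract}

\maketitle

\section*{Introduction}

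Let $\varphi \colon X_1 \dto X_2$ be a birational map of smooth projective varieties which is not an isomorphism.
Following \cite{Li19}, we call $\varphi$ a \emph{simple $K$-equivalent map} if $\varphi = f_2 \circ f_1^{-1}$, where $f_i \colon \tX \to X_i$ is the blow-up of a smooth subvariety $Y_i \subset X_i$ and $f_1^*K_{X_1} = f_2^*K_{X_2}$.
Standard flops and Mukai flops are the best-known examples.

Li classified these maps in dimension at most $5$ \cite{Li19}.
Kanemitsu then showed that, in every dimension, their exceptional divisors are smooth families of \emph{roofs} \cite{Kan22}.
This structure theorem underlies his classification in dimension at most $8$, as well as the recent classification in all dimensions by Rampazzo and Zhang \cite{RZ26}.
Our purpose is to give a simpler proof of it, in full generality and from textbook results only.

\subsection{Results}
The statement uses the following terms from \cite[Definition~0.1]{Kan22}.

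\begin{definition}[Mukai pairs and roofs]
Let $\sE$ be an ample vector bundle of rank $r$ on a Fano manifold $F$.
\begin{enumerate}
\item $(F,\sE)$ is a \emph{Mukai pair} if $c_1(\sE)=c_1(F)$.
\item Such a pair is \emph{simple} if $\rho(F)=1$ and $\bP(\sE)$ has a second $\bP^{r-1}$-bundle structure.
\item In that case the Fano manifold $\bP(\sE)$ is a \emph{roof of $\bP^{r-1}$-bundles}.
\end{enumerate}
\end{definition}

The blow-ups $f_1$ and $f_2$ have the same exceptional divisor $E$, and their centers have the same codimension $r \geq 2$ (Proposition~\ref{prop:exc}).
Thus $g_i \coloneqq f_i|_E \colon E \to Y_i$ is the projectivization of the conormal bundle $\sC_{Y_i/X_i}$.

\begin{theorem}[Structure theorem {\cite[Theorem~0.2]{Kan22}}]\label{thm:main}
For every simple $K$-equivalent map there are a smooth projective variety $M$ and a commutative diagram
\[
\xymatrix{
 & E \ar[ld]_-{g_1} \ar[rd]^-{g_2} \ar[dd]^-{\psi} & \\
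Y_1 \ar[rd]_-{h_1} & & Y_2 \ar[ld]^-{h_2} \\
 & M &
}
\]
with the following properties:
\begin{enumerate}
\item \label{main1} $h_1$ and $h_2$ are smooth extremal contractions.
\item \label{main2} $(F_i,\sC_{Y_i/X_i}|_{F_i})$ is a simple Mukai pair for every fiber $F_i$ of $h_i$.
\item \label{main3} Every fiber of $\psi$ is a roof of $\bP^{r-1}$-bundles.
\end{enumerate}
\end{theorem}

The fibers of $\psi$ will be the classes of the equivalence relation generated by the fibers of $g_1$ and $g_2$.
The difficulty is to show that the quotient map exists on all of $E$ and is smooth.
In particular, one has to exclude multiple fibers.

The original proof has two stages \cite[Section~2]{Kan22}.
First an equidimensional quotient is constructed through the Chow variety, by an induction on well-defined families of cycles.
Then it is shown to be smooth by the method developed for manifolds with nef tangent bundle in \cite{DPS94,SW04}.
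One proves that the reduced fibers are Fano manifolds, that their normal bundles are trivial (by a second quotient construction, following \cite{AW01,NO07}), and finally that the fibers are reduced.
This method is adapted to positive characteristic in \cite[Section~4]{KW23}.
Recently Jiang and Li gave a more direct construction of smooth quotients by chains of rational curves \cite[Lemmas~4.12 and 4.13]{JL26}.
They too begin with a triviality criterion for vector bundles, and they construct the quotient locally before showing that it is algebraic.

We compute Hilbert polynomials instead.
The normal bundle of a class is visibly trivial after pull-back to the variety of chains, and this is all that the Riemann--Roch theorem needs.
The resulting formula \eqref{eq:RR} shows that all classes have the same Hilbert polynomial.
The existence, projectivity and smoothness of the quotient then follow together.
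So we need no families of cycles, no separate proof of equidimensionality, no triviality criterion and no deformation theory.
The Fano property plays no part in the construction and is obtained afterwards.

Section~\ref{sect:prelim} collects standard facts, Section~\ref{sect:quot} constructs the quotient, and Section~\ref{sect:fibers} identifies its fibers.

\begin{remark}
Several ingredients are well known.
Quotients by chains go back to \cite{Cam81,KMM92}, and the control of curve classes along chains is a special case of \cite[IV.3.13.3]{Kol96}.
The varieties of chains are analogues of Bott--Samelson varieties.
They are used in this way in \cite{OSWW17}, and in \cite[Lemma~2.2]{RZ26} they control the Hodge numbers of a roof.
The observation that the singular locus of a class is a union of classes also appears in \cite[Lemma~4.13]{JL26}.
Using Riemann--Roch and $\chi(\cO)=1$ to force a degree to be one is Serre's argument against \'etale covers of unirational varieties \cite{Ser59}; see \cite{ELW15} for related restrictions on multiplicities in degenerations.
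Our contribution is the formula \eqref{eq:RR} and the shortcut it provides.
The quotient theorems of \cite{Kan22,JL26} also cover situations that we do not consider, and we do not reprove any classification of roofs.
\end{remark}

\begin{convention}
Varieties are irreducible and defined over $\bC$, and points are closed points.
A \emph{projective bundle} is the Grothendieck projectivization of a vector bundle of rank at least two.
An \emph{extremal contraction} is the contraction of a $K$-negative extremal ray.
\end{convention}

\section{Preliminaries}\label{sect:prelim}

\subsection{The exceptional divisor}
Let $E_i \coloneqq f_i^{-1}(Y_i)$, and let $r_i$ be the codimension of $Y_i$ in $X_i$.
We recall the proof of Li's observation.

\begin{proposition}[{\cite[Lemma~2.1]{Li19}}]\label{prop:exc}
We have $E_1=E_2$ and $r_1=r_2 \geq 2$.
\end{proposition}

\begin{proof}
Since $K_{\tX} \sim f_i^*K_{X_i}+(r_i-1)E_i$, we have $(r_1-1)E_1 \sim (r_2-1)E_2$.
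An effective $f_1$-exceptional divisor is the only member of its linear system, so these two divisors are equal.
They are non-zero, because $\varphi$ is not an isomorphism.
\end{proof}

Hence $\xi \coloneqq -E|_E$ is the tautological divisor of both descriptions $E = \bP(\sC_{Y_i/X_i})$.

\subsection{Standard results}
Besides Hodge symmetry and the basic properties of smooth morphisms and ample bundles, we use the following.
\begin{enumerate}[label=(\alph*)]
\item \label{fact:RR} (Riemann--Roch \cite[Corollary~15.2.1]{Ful98}.)
For a line bundle $L$ on a smooth projective variety $W$, we have $\chi(W,L)=\int_W \ch(L)\td(T_W)$.
\item \label{fact:Hilb} (Hilbert scheme \cite[Theorem~I.1.4]{Kol96}.)
The closed subschemes of a polarized projective variety $E$ with Hilbert polynomial $P$ are parametrized by a projective scheme $\Hilb^P(E)$, which carries a flat universal family.
\item \label{fact:ZMT} (Zariski's main theorem in characteristic zero.)
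A proper bijective morphism from a variety to a normal variety is an isomorphism.
\item \label{fact:ample} (Ampleness \cite[1.4.29, 1.7.8 and 1.7.10]{Laz04}.)
A Cartier divisor $D$ on a projective variety $Y$ is ample if and only if it is positive on $\cNE(Y)\setminus\{0\}$.
If $D$ is ample on every fiber of a morphism $h \colon Y \to M$ of projective varieties and $B$ is ample on $M$, then $D+kh^*B$ is ample for $k \gg 0$.
\item \label{fact:Fano}
A numerically trivial line bundle $L$ on a Fano manifold is trivial.
Indeed, $h^0(L)=\chi(L)=\chi(\cO)=1$ by Kodaira vanishing and Riemann--Roch.
\end{enumerate}

\section{Quotients by two projective bundle structures}\label{sect:quot}

\subsection{A quotient theorem}
In our application, $Z$ will be a variety of chains, and $s$ and $t$ will send a chain to its two ends.

\begin{theorem}[Smooth quotient]\label{thm:quot}
Let $s,t \colon Z \to E$ be smooth morphisms of smooth projective varieties.
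Assume that
\begin{enumerate}
\item the set $R \coloneqq (s,t)(Z) \subset E \times E$ is an equivalence relation;
\item every fiber $Z_x \coloneqq s^{-1}(x)$ is a rational variety.
\end{enumerate}
Then the equivalence classes are the fibers of a smooth morphism $\psi \colon E \to M$ onto a smooth projective variety.
\end{theorem}

\begin{proof}
The class of $x \in E$ is the irreducible closed set $W_x \coloneqq t(Z_x)$.
We give it the reduced structure, and write $t_x \colon Z_x \to W_x$ for the restriction of $t$.

\begin{step}\label{step:smooth}
\emph{The class $W=W_x$ is smooth, $t_x^*\sN_{W/E}$ is trivial, and $\chi(\cO_W)=1$.}

The schemes $s^{-1}(W)$ and $t^{-1}(W)$ have the same points.
Both are reduced, being smooth over $W$.
Hence they are the same subscheme $T \subset Z$, and we have two smooth morphisms $s,t \colon T \to W$.
For $z \in T$, it follows that
\[
W \text{ is smooth at } s(z) \iff T \text{ is smooth at } z \iff W \text{ is smooth at } t(z).
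\]
Every pair of points of $W$ has the form $(s(z),t(z))$, and $W$ has a smooth point.
So $W$ is smooth.
On $T$ we now have
\[
s^*\sN_{W/E} \simeq \sN_{T/Z} \simeq t^*\sN_{W/E},
\]
and the first of these bundles is trivial on $Z_x$.
Finally, $W$ is dominated by the smooth rational variety $Z_x$, so $H^0(W,\Omega_W^p) \subset H^0(Z_x,\Omega_{Z_x}^p)=0$ for $p>0$.
By Hodge symmetry, $\chi(\cO_W)=1$.
\end{step}

\begin{step}\label{step:RR}
\emph{All classes have the same Hilbert polynomial $P$.}

Fix ample divisors $H$ on $E$ and $A$ on $Z$.
Let $d$ be the largest dimension of a class, and write the relative dimension of $s$ as $c+d$.
In $H_{2d}(W_x,\bQ)$ we have
\[
(t_x)_*\bigl(A^c \cap [Z_x]\bigr)=a_x[W_x].
\]
Here $a_x=0$ if $\dim W_x<d$, while $a_x>0$ is the $A$-degree of a general fiber of $t_x$ if $\dim W_x=d$.
By Step~\ref{step:smooth} and the normal bundle sequence, $\td(T_{W_x})$ and $\td(T_E)$ have the same pull-back to $Z_x$.
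Therefore \ref{fact:RR} and the projection formula give, for every $x$ and every integer $k$,
\begin{equation}\label{eq:RR}
a_x\,\chi\bigl(W_x,\cO_{W_x}(kH)\bigr)=\int_{Z_x} A^c\cdot t^*\bigl(\ch(\cO_E(kH))\td(T_E)\bigr).
\end{equation}
The right-hand side does not depend on $x$, since the integrand is a fixed class on $Z$ and the fibers of $s$ are homologous.
For $k=0$ the left-hand side is $a_x$, by Step~\ref{step:smooth}.
So $a_x$ is constant, and it is positive by the choice of $d$.
Dividing \eqref{eq:RR} by $a_x$ proves the claim.
\end{step}

\begin{step}
\emph{Construction of $\psi$.}

Let $\sU \to \sH \coloneqq \Hilb^P(E)$ be the universal family of \ref{fact:Hilb}, and put
\[
M \coloneqq \{\,[V] \in \sH \mid \text{any two points of $V$ are equivalent}\,\}.
\]
Since $R$ is closed, the triples $(y,y',[V])$ with $(y,y') \notin R$ form an open subset of $\sU \times_{\sH} \sU$.
Its image $\sH \setminus M$ is open by flatness.
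Thus $M$ is closed, and we give it the reduced structure.

By Step~\ref{step:RR}, every class is a point of $M$.
Conversely, let $[V] \in M$.
Then $V$ is supported in a class $W$, and $\dim V=\deg P=\dim W$, so $V_{\mathrm{red}}=W$.
The kernel of $\cO_V \to \cO_W$ has Hilbert polynomial $P-P=0$, and hence $V=W$.
So the points of $M$ are exactly the classes.

The family $U \coloneqq \sU \times_{\sH} M \to M$ is therefore flat with smooth fibers, that is, smooth.
In particular $U$ is reduced.
The projection $U \to E$ is proper and bijective, because the classes partition $E$.
Hence $U$ is irreducible, and $U \simeq E$ by \ref{fact:ZMT}.
Let $\psi$ be the composite $E \simeq U \to M$.
As $\psi$ is smooth and surjective and $E$ is a smooth variety, the projective scheme $M$ is a smooth variety. \qedhere
\end{step}
\end{proof}

\subsection{Chains of fibers}

\begin{corollary}[Two projective bundles]\label{cor:two}
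Let $g_i \colon E \to Y_i$ $(i=1,2)$ be projective bundles over smooth projective varieties.
\begin{enumerate}
\item \label{two1}
There are smooth morphisms $h_i \colon Y_i \to M$ with connected fibers onto a smooth projective variety such that $h_1 \circ g_1=h_2 \circ g_2 \eqqcolon \psi$.
The fibers of $\psi$ are the classes of the equivalence relation generated by the fibers of $g_1$ and $g_2$.
\item \label{two2}
Let $W$ be a fiber of $\psi$, and let $\ell_i \subset W$ be a line in a fiber of $g_i$.
Then $\ell_1$ and $\ell_2$ span $N_1(W)$.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{two1}
Read the indices of $g_j$ and $Y_j$ modulo $2$.
Put $n \coloneqq \dim E$ and
\begin{align*}
Z &\coloneqq E \times_{Y_1} E \times_{Y_2} \cdots \times_{Y_n} E \\
&= \{\,(x_0,\dots,x_n) \in E^{n+1} \mid g_j(x_{j-1})=g_j(x_j) \text{ for } 1 \leq j \leq n\,\}.
\end{align*}
Let $p_0,\dots,p_n$ be the projections, and set $s \coloneqq p_0$ and $t \coloneqq p_n$.
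Forgetting the first or the last point of a chain is a base change of $g_1$ or $g_2$.
Hence $s$ and $t$ are composites of projective bundles.
In particular they are smooth, with rational fibers.

For $x \in E$, define $S_0 \coloneqq \{x\}$ and $S_j \coloneqq g_j^{-1}(g_j(S_{j-1}))$, so that $t(Z_x)=S_n$.
The sets $S_0 \subsetneq S_1 \subset S_2 \subset \cdots$ are closed and irreducible, and lie in the class of $x$.
For dimension reasons, $S_j=S_{j+1}$ for some $1 \leq j \leq n$.
This set is a union of $g_1$-fibers and also a union of $g_2$-fibers.
It is therefore the whole class of $x$, and so is $S_n$.

Thus Theorem~\ref{thm:quot} applies and gives $\psi \colon E \to M$.
Since $\psi$ is constant on the fibers of $g_i$, and $g_i$ has local sections, we can write $\psi=h_i \circ g_i$ for a morphism $h_i$.
The differential of $h_i$ is everywhere surjective because that of $\psi$ is.
The fibers of $h_i$ are images of classes, hence connected.

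\ref{two2}
By duality, it suffices to show that a line bundle $L$ on $W$ of degree zero on $\ell_1$ and $\ell_2$ is numerically trivial.
For each $j$, such an $L$ is a pull-back under the projective bundle $g_j \colon W \to g_j(W)$.
Fix $x \in W$.
The projections $p_j \colon Z_x \to W$ satisfy $g_j \circ p_{j-1}=g_j \circ p_j$, and $p_0$ is constant.
Hence
\[
\cO_{Z_x} \simeq p_0^*L \simeq p_1^*L \simeq \cdots \simeq p_n^*L.
\]
As $p_n \colon Z_x \to W$ is surjective, $L$ is numerically trivial.
\end{proof}

\begin{remark}
Some hypothesis on the fibers of $g_i$ is needed.
Let $S$ be a K3 surface with a fixed-point-free involution $\sigma$, and let $\iota$ be a non-trivial involution of $\bP^1$.
Then $(S \times S \times \bP^1)/(\sigma,\sigma,\iota)$ has two smooth morphisms to $(S \times \bP^1)/(\sigma,\iota)$ with fiber $S$.
A general class has $\chi(\cO)=4$, while two special classes have $\chi(\cO)=2$.
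So the classes are not the fibers of a smooth morphism.
\end{remark}

\section{Roofs as fibers of the quotient}\label{sect:fibers}

We return to a simple $K$-equivalent map, and apply Corollary~\ref{cor:two} to the two $\bP^{r-1}$-bundles $g_i \colon E \to Y_i$.
This gives the diagram of Theorem~\ref{thm:main}, with $h_1$ and $h_2$ smooth.
For an arbitrary point $m \in M$, put
\[
W \coloneqq \psi^{-1}(m), \qquad F_i \coloneqq h_i^{-1}(m), \qquad \sE_i \coloneqq \sC_{Y_i/X_i}|_{F_i}.
\]
Then $W=\bP(\sE_i)$ with tautological divisor $\xi|_W$, for $i=1,2$.
Let $\ell_i \subset W$ be a line in a fiber of $g_i$.

\begin{lemma}\label{lem:cone}
The morphism $g_i$ does not contract $\ell_{3-i}$.
Moreover $\rho(F_i)=1$ and $\cNE(W)=\bR_{\geq 0}[\ell_1]+\bR_{\geq 0}[\ell_2]$.
\end{lemma}

\begin{proof}
The morphisms $h_1$ and $h_2$ have the same relative dimension.
If it were zero, then $g_1$ and $g_2$ would have the same fibers, and so would $f_1$ and $f_2$.
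The image of $\tX$ in $X_1 \times X_2$ would map bijectively to both factors, and $\varphi$ would be an isomorphism by \ref{fact:ZMT}.
Hence $\dim F_i>0$.

The pull-back $H_i$ to $W$ of an ample divisor on $F_i$ is thus nef and not numerically trivial.
Since $H_i \cdot \ell_i=0$, Corollary~\ref{cor:two}~\ref{two2} gives $H_i \cdot \ell_{3-i}>0$.
Write the class of a curve in $W$ as $b_1[\ell_1]+b_2[\ell_2]$.
Intersecting with $H_2$ and $H_1$, we get $b_1,b_2 \geq 0$.
Finally, $N_1(F_i)$ is the image of $N_1(W)$, so it is spanned by $(g_i)_*[\ell_{3-i}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\xi \cdot \ell_1=\xi \cdot \ell_2=1$.
By Lemma~\ref{lem:cone} and \ref{fact:ample}, the divisor $\xi|_W$ is ample, which means that $\sE_1$ and $\sE_2$ are ample.
The canonical bundle formula for a projective bundle reads
\[
K_W+r\,\xi|_W=g_i^*(K_{F_i}+\det \sE_i) \qquad (i=1,2).
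\]
So this divisor has degree zero on both $\ell_1$ and $\ell_2$, and is numerically trivial.
It follows that $W$ is Fano, and that $-K_{F_i}$ is numerically equivalent to the ample divisor $\det \sE_i$.
Thus $F_i$ is Fano, and $-K_{F_i} \sim \det \sE_i$ by \ref{fact:Fano}.
By Lemma~\ref{lem:cone}, we have $\rho(F_i)=1$, and the two $\bP^{r-1}$-bundle structures of $W$ are different.
This proves \ref{main2} and \ref{main3}.

It remains to see that $h_i$ is extremal.
The lines in the fibers of $g_{3-i}$ form a connected family, so $\gamma \coloneqq (g_i)_*[\ell_{3-i}] \in N_1(Y_i)$ does not depend on $m$.
Let $B$ be ample on $M$, and consider the face $\cNE(Y_i) \cap (h_i^*B)^{\perp}$, which contains $\gamma$.
A divisor $D$ on $Y_i$ with $D \cdot \gamma>0$ is ample on every fiber of $h_i$, since these have Picard number one.
By \ref{fact:ample}, $D+kh_i^*B$ is ample for $k \gg 0$, so $D$ is non-negative on the face.
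As this holds for every such $D$, the face is the ray $\bR_{\geq 0}\gamma$.
This ray is $K_{Y_i}$-negative, because $K_{Y_i}|_{F_i}=K_{F_i}$.
Since $h_i$ has connected fibers, it is the contraction of this ray.
This proves \ref{main1}.
\end{proof}

\end{document}
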